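\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\IFS}{IFS}
\newcommand{\Sc}{\mathbb{S}^1}

\begin{document}

\title[Dense fiberwise orbits by counting arcs]
{A counting proof of the density of fiberwise orbits on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Barrientos, Fakhari
and Sarizadeh: for a forward and backward minimal iterated function
system of circle homeomorphisms, any sequence containing all finite
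words drives every point along a dense orbit. Synchronization of random
orbits is replaced by a count of disjoint arcs. We also prove the
accompanying density of periodic points, using forward minimality only.
\end{abstract}

\maketitle

\section{Introduction}

When several maps act on the same space, a dense orbit of the semigroup
does not tell us in which order to apply the maps to obtain a dense
trajectory. This note deals with orders that work for all initial
points at once.

Let $f_1,\dots,f_k$ be homeomorphisms of the circle
$\Sc=\mathbb{R}/\mathbb{Z}$. The semigroup $\IFS(f_1,\dots,f_k)$ of
their compositions is called an \emph{iterated function system} (IFS).
It is \emph{forward minimal} if all its orbits are dense, and
\emph{backward minimal} if $\IFS(f_1^{-1},\dots,f_k^{-1})$ is forward
minimal. A point fixed by some element of the semigroup is called
\emph{periodic}. A sequence
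$\omega\in\Sigma_k^+=\{1,\dots,k\}^{\mathbb{N}}$ determines the
\emph{orbital branch} $f^n_\omega=f_{\omega_n}\circ\dots\circ
f_{\omega_1}$ and the \emph{fiberwise orbits}
$$
\mathcal{O}^+_\omega(x)=\{f^n_\omega(x): n\geq 1\},\qquad x\in\Sc.
$$
We write $\Omega$ for the set of sequences with dense orbit under the
shift, that is, those in which every finite word occurs. Finally,
$\mathbb{P}$ stands for any probability on $\Sigma_k^+$ such that, for
some $p>0$,
\begin{equation}\label{eq:P}
\mathbb{P}(\omega_n=i\mid\omega_1,\dots,\omega_{n-1})\geq p
\quad\text{for all $n\geq1$ and $1\leq i\leq k$.}
\end{equation}

By the work of Barnsley and Vince~\cite{BV11} on the chaos game, forward
minimality makes $\mathcal{O}^+_\omega(x)$ dense for all $\omega$
outside a null set, which may depend on $x$. Barrientos, Fakhari and
Sarizadeh removed this dependence for systems that are also backward
minimal.

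\begin{mainthm}[{\cite{BFS14}}]\label{thmA}
Suppose that the circle homeomorphisms $f_1,\dots,f_k$ generate a
forward and backward minimal IFS. Then:
\begin{enumerate}
\item\label{it:orbits} $\mathbb{P}(\Omega)=1$, and
$\mathcal{O}^+_\omega(x)$ is dense in $\Sc$ for all $\omega\in\Omega$
and all $x\in\Sc$;
\item\label{it:periodic} if some element of $\IFS(f_1,\dots,f_k)$ is not
conjugate to a rotation, the periodic points are dense in $\Sc$.
\end{enumerate}
\end{mainthm}

The original statement assumes that the generators preserve orientation.
Building on it, Barrientos, Ghane, Malicet and Sarizadeh~\cite{BGMS17}
obtained~\eqref{it:orbits} without this assumption and showed that
backward minimality is necessary for it. We shall not need the
assumption either.

In~\cite{BFS14}, both parts rest on Antonov's trichotomy for random
circle homeomorphisms~\cite{An84} (see also~\cite{KN04}). Unless the
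generators are simultaneously conjugate to rotations, a case treated
separately, the trichotomy implies that a typical orbital branch
contracts all closed arcs avoiding a certain finite set. The theorem
of~\cite{BV11} then carries the contracted arcs to a given open set.
The contraction can also be obtained from Malicet's work~\cite{Mal17},
which is based on an invariance principle from ergodic theory. We know
of no earlier proof of Theorem~\ref{thmA} that avoids such a
synchronization theorem.

Our proof of~\eqref{it:orbits} uses only Lebesgue numbers and the
finite length of the circle. Cut the circle into small arcs and send
them through a target open set, one after another. An arc can be sent
whenever its current image is shorter than a fixed $\delta$. So at most
$1/\delta$ arcs are left when the process stops, \emph{however fine the
partition was}. Backward minimality takes care of this bounded number of
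small arcs.

This count, together with the compactness argument that fixes the size
of the arcs in advance, is what we add. Three ideas are taken
from~\cite{BFS14}: looking for one word that leads every point through
the target, treating the exceptional arcs by a prefix built from
backward minimality, and producing a periodic point by mapping an arc
into itself. The greedy concatenation of words resembles the usual
construction of synchronizing words for finite automata. None of the
results quoted above is used below.

Section~\ref{s:orbits} contains the proof of~\eqref{it:orbits}.
In Section~\ref{s:periodic} we derive~\eqref{it:periodic} from
Poincar\'e's classification of a single circle homeomorphism.

\section{Dense fiberwise orbits: Proof of the first part of
Theorem~\ref{thmA}}\label{s:orbits}

For a word $w=w_1\dots w_n$ in the letters $1,\dots,k$, put
$f_w=f_{w_n}\circ\dots\circ f_{w_1}$, so that $f_{vw}=f_w\circ f_v$.
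The empty word gives the identity. Both it and $w$ count as prefixes and
suffixes of $w$. The length of an arc $A$ is written $|A|$.

\begin{lemma}\label{lem:short}
Let the IFS be forward minimal and let $I\subset\Sc$ be open and
non-empty. There is $\delta>0$ such that every arc $A$ with $|A|<\delta$
satisfies $f_u(A)\subset I$ for some word $u$.
\end{lemma}

\begin{proof}
The open sets $f_u^{-1}(I)$ cover $\Sc$. Let $\delta$ be a Lebesgue
number of this cover.
\end{proof}

\begin{proposition}\label{pro:word}
Let the IFS be forward and backward minimal and let $I\subset\Sc$ be
open and non-empty. There is a word $\tau$ such that every $z\in\Sc$
satisfies $f_r(z)\in I$ for some prefix $r$ of $\tau$.
\end{proposition}

\begin{proof}
For words $w$ and $v$, consider the open sets
$$
U(w)=\bigcup_{u\text{ prefix of }w}f_u^{-1}(I)
\qquad\text{and}\qquad
V(v)=\bigcup_{s\text{ suffix of }v}f_s(I).
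$$
Thus $U(w)$ consists of the initial points of the trajectories along $w$
that meet $I$, and $V(v)$ of the final points of the trajectories along
$v$ that meet $I$. Take $\delta$ from Lemma~\ref{lem:short} and fix an
integer $N\geq1/\delta$.

\begin{claim}\label{clm:forward}
For every partition of $\Sc$ into finitely many arcs, there is a word
$w$ such that $U(w)$ contains all but at most $N$ of the arcs.
\end{claim}

\begin{claim}\label{clm:backward}
There is $\varepsilon>0$ such that every union of at most $N$ arcs, each
shorter than $\varepsilon$, is contained in $V(v)$ for some word $v$.
\end{claim}

Granting the claims, partition the circle into finitely many half-open
arcs shorter than $\varepsilon$. Choose $w$ by Claim~\ref{clm:forward},
and apply Claim~\ref{clm:backward} to the remaining arcs. This gives
$$
\Sc=U(w)\cup V(v).
$$
Put $\tau=vw$ and let $z\in\Sc$. If $f_v(z)\in U(w)$, then
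$f_{vu}(z)\in I$ for a prefix $u$ of $w$. Otherwise $f_v(z)\in V(v)$, so
we can write $v=rs$ with $f_s(f_r(z))\in f_s(I)$. Since $f_s$ is
injective, $f_r(z)\in I$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:forward}]
Choose $w$ so that $U(w)$ contains as many arcs of the partition as
possible, and let $A$ be one that it does not contain. If
$|f_w(A)|<\delta$, Lemma~\ref{lem:short} gives a word $u$ with
$f_{wu}(A)\subset I$. Then $U(wu)\supset U(w)\cup A$, contrary to the
choice of $w$. Hence $f_w$ maps the arcs not contained in $U(w)$ to
pairwise disjoint arcs of length at least $\delta$. There are at most
$1/\delta\leq N$ of them.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:backward}]
Given a word $v$ and a point $x$, backward minimality provides a word
$u$ with $f_u^{-1}(f_v^{-1}(x))\in I$, that is, $x\in f_{uv}(I)$. So
$V(uv)\supset V(v)\cup\{x\}$. By induction, every finite set lies in
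some $V(v)$. The open sets $V(v)^N$ therefore cover the compact space
$(\Sc)^N$. Let $\varepsilon$ be a Lebesgue number of this cover for the
maximum metric. If $A_1,\dots,A_N$ are non-empty arcs shorter than
$\varepsilon$, not necessarily distinct, then
$A_1\times\dots\times A_N$ lies in some $V(v)^N$. Thus
$A_1\cup\dots\cup A_N\subset V(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}\,\eqref{it:orbits}]
Let $\omega\in\Omega$ and $x\in\Sc$. Given a non-empty open set $I$,
take $\tau$ from Proposition~\ref{pro:word}. The word $1\tau$ occurs in
$\omega$, so $\omega_{n+1}\omega_{n+2}\dots$ begins with $\tau$ for some
$n\geq1$. The proposition, applied to $z=f^n_\omega(x)$, shows that
$\mathcal{O}^+_\omega(x)$ meets $I$.

The equality $\mathbb{P}(\Omega)=1$ is standard. Fix a word of length
$\ell\geq1$ and cut $\omega$ into consecutive blocks of length $\ell$.
By~\eqref{eq:P}, the probability that none of the first $m$ blocks
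equals this word is at most $(1-p^\ell)^m$, which tends to $0$. So each
of the countably many words occurs almost surely.
\end{proof}

\section{Dense periodic points: Proof of the second part of
Theorem~\ref{thmA}}\label{s:periodic}

Here it is enough to find one arc with arbitrarily short images. For
this we recall the following classical result;
see~\cite[Section~11.1 and Theorem~11.2.7]{KH95}.

\begin{theorem}[Poincar\'e]\label{thm:poincare}
If a circle homeomorphism $g$ has no periodic point, there are an
irrational rotation $R$ and a continuous monotone map
$\varphi\colon\Sc\to\Sc$ of degree one such that
$\varphi\circ g=R\circ\varphi$.
\end{theorem}

Such a $g$ automatically preserves orientation, since a homeomorphism
that reverses it has a fixed point.

\begin{proof}[Proof of Theorem~\ref{thmA}\,\eqref{it:periodic}]
Let $g\in\IFS(f_1,\dots,f_k)$ not be conjugate to a rotation. We may
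assume that no positive power of $g$ is the identity, since otherwise
all points are periodic.

\begin{claim}\label{clm:wandering}
There are a positive power $h$ of $g$ and a non-empty open arc $A$ such
that the arcs $h^n(A)$, $n\geq0$, are pairwise disjoint.
\end{claim}

In particular, $|h^n(A)|\to0$. Let $J$ be any non-empty open arc. By
forward minimality, some $F\in\IFS(f_1,\dots,f_k)$ maps a point of $J$
into $A$. By continuity, $F(K)\subset A$ for a non-degenerate closed arc
$K\subset J$. Lemma~\ref{lem:short}, applied to the interior of $K$,
gives for large $n$ a word $u$ with $f_u(h^n(A))\subset K$. The element
$f_u\circ h^n\circ F$ of the semigroup then maps $K$ into itself. By the
intermediate value theorem it has a fixed point in $K\subset J$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:wandering}]
Suppose that $g$ has a point of period $q$, and put $h=g^{2q}$. Cutting
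the circle at that point turns $h$ into an increasing homeomorphism of
$[0,1]$ other than the identity. If $h(x)\neq x$, the sequence $h^n(x)$
is strictly monotone, and we take for $A$ the open interval between $x$
and $h(x)$.

If $g$ has no periodic point, put $h=g$. The map $\varphi$ of
Theorem~\ref{thm:poincare} is not injective, because $g$ is not
conjugate to $R$. Being monotone, it takes a constant value $c$ on some
non-empty open arc $A$. The arcs $g^n(A)$ lie in the pairwise disjoint
sets $\varphi^{-1}(R^n(c))$.
\end{proof}

\begin{remark}
Backward minimality was used only in Claim~\ref{clm:backward}.
Part~\eqref{it:periodic} of Theorem~\ref{thmA} therefore holds for every
forward minimal IFS of circle homeomorphisms. This is a strictly larger
class, by the examples in~\cite{BGMS17}.
\end{remark}

\end{document}
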